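\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Sweedler duality and tensor products of coreflexive coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coreflexive coalgebras, those that the finite dual recovers from their dual algebras, and settle the question of Taft and Radford of whether they are closed under tensor products. Over every field we construct a coreflexive coalgebra $C$ such that $C\otimes C^{\cop}$ is not coreflexive; it has countable dimension if the field is finite. In the opposite direction, consider coalgebras of countable dimension over an infinite field, or of dimension at most the continuum over $\mathbb C$. We show that such a coalgebra is coreflexive if and only if each open ideal of its dual is the sum of a finitely generated right ideal and a finitely generated left ideal, and that its tensor product with any coreflexive coalgebra is then coreflexive. The proofs rest on a Sard theorem for bilinear maps in infinite dimension and on a Ramsey construction.
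\end{abstract}

\maketitle

\section{Introduction}

The linear dual $C^*$ of a coalgebra over a field $k$ is an algebra, and Sweedler's \emph{finite dual} $A^\circ$ provides a way back~\cite{Sweedler}: the two constructions form a contravariant adjunction. A coalgebra is \emph{coreflexive} if the unit $C\to C^{*\circ}$ is invertible. Equivalently, every finite-dimensional $C^*$-module comes from a $C$-comodule, so that coreflexivity is an automatic continuity property of the topological algebra $C^*$. The notion was developed in the 1970s by Taft~\cite{Taft1,Taft2}, Radford~\cite{Radford}, and Heyneman and Radford~\cite{HR}.

The adjunction is part of a monoidal structure. Hyland, L\'opez Franco and Vasilakopoulou~\cite{HLV} show, over very general base categories, that the universal measuring coalgebras $P(A,B)$, of which $A^\circ=P(A,k)$ is a special case, make algebras into a symmetric monoidal category enriched in coalgebras. The coreflexive coalgebras are those at which dualisation is fully faithful in this enriched sense (Remark~\ref{r:enriched}), and they form the largest class on which the adjunction is a duality. Whether that duality is a monoidal one is a question of Taft and Radford (see~\cite{DIN}):
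\begin{quote}
\emph{Is the tensor product of two coreflexive coalgebras coreflexive?}
\end{quote}

The classical papers give a positive answer when one of the factors is \emph{strongly} coreflexive, which means that the cofinite ideals of its dual are in addition finitely generated as one-sided ideals. D\u{a}sc\u{a}lescu, Iovanov and N\u{a}st\u{a}sescu~\cite{DIN} give a positive answer for subcoalgebras of path coalgebras of quivers with finitely many paths between any two vertices. For a general coalgebra, it is known that coreflexivity amounts to coreflexivity of the coradical together with closure of the open ideals of $C^*$ under products~\cite{HR,Iovanov}. The relation of such closure properties to one-sided finite generation is studied in~\cite{Cuadra,Iovanov}, but one-sided finite generation is not necessary for coreflexivity.

In the present paper we show that the answer to the question is negative over every field. We construct a coreflexive coalgebra $C$ for which $C\otimes C^{\cop}$ is not coreflexive (Theorem~\ref{t:counter}). It has countable dimension when $k$ is finite, and can be taken to be pointed when $k$ is infinite. No set-theoretic hypothesis beyond ZFC is used.

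We also show that over an infinite field the answer is positive unless both factors are large. Suppose that $\dim C\le|k|$, with strict inequality if $k$ is uncountable and of positive characteristic. We prove that $C$ is coreflexive if and only if each open ideal $I$ of $A=C^*$ has the form
\begin{equation}\label{e:bifinite}
I=x_1A+\dots+x_nA+Ay_1+\dots+Ay_n,\qquad x_i,y_i\in I,
\end{equation}
and that $C\otimes D$ is then coreflexive for every coreflexive $D$, of any dimension (Theorem~\ref{t:char}). Thus coreflexivity is a finite generation property after all, provided that both sides are allowed at once. Together, the two theorems show that the coreflexive coalgebras of countable dimension are closed under tensor products precisely when the field is infinite.

Both results come from one question about bilinear maps. If each element of the target is a finite sum of products $\sum x_iy_i$, must the map $(x_i,y_i)\mapsto\sum x_iy_i$ have surjective differential at some point? In the range of dimensions above it must, in any characteristic. In general it need not, and we show this by a recursion modelled on Zykov's construction of graphs of large chromatic number~\cite{Zykov}.

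The article is organised as follows. Section~\ref{s:back} collects known facts on coreflexive coalgebras. Section~\ref{s:sard} proves the positive result on bilinear maps, and Section~\ref{s:char} deduces the characterisation of coreflexivity. Section~\ref{s:ramsey} contains the combinatorial construction, from which the counterexample is built in Section~\ref{s:example}. The construction in these last two sections is independent of Sections~\ref{s:sard} and~\ref{s:char}.

\section{Background}\label{s:back}

Throughout, $k$ is a field and $k^{(T)}$ is the vector space with basis $T$. Ideals are two-sided unless otherwise stated, and \emph{cofinite} means of finite codimension. The square $I^2$ of an ideal is the set of finite sums of products of two elements of $I$; no closure is taken. We write $\beth_\omega(\kappa)$ for the supremum of the cardinals $\kappa,2^\kappa,2^{2^\kappa},\dots$ Our reference for coalgebras is~\cite{Sweedler}.

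\subsection{Coreflexive coalgebras}

A subspace of $C^*$ is \emph{closed} if it is the annihilator $E^\perp$ of a subspace $E\subseteq C$, and \emph{open} if moreover $E$ is finite-dimensional. A subspace that contains an open subspace is open, and so is a closed cofinite subspace. The image of the transpose of a linear map is closed. The open ideals of $C^*$ are the annihilators of the finite-dimensional subcoalgebras. The Jacobson radical of $C^*$ is the annihilator of the coradical $C_0$, and $C_0^*$ is a product of finite-dimensional simple algebras.

The finite dual $A^\circ$ consists of the functionals on $A$ that vanish on a cofinite ideal. Hence $C$ is coreflexive if and only if \emph{every cofinite ideal of $C^*$ is open}. This property passes to subcoalgebras, to finite direct sums and to $C^{\cop}$.

\begin{rmk}\label{r:enriched}
Write $\HOM$ for the internal hom of the category of coalgebras. Coalgebra morphisms $E\to P(A,D^*)$ correspond to algebra morphisms $A\to(E\otimes D)^*$, and so to coalgebra morphisms $E\otimes D\to A^\circ$. Therefore $P(A,D^*)\cong\HOM(D,A^\circ)$. It follows that the canonical morphism $\HOM(D,C)\to P(C^*,D^*)$ is invertible for all $D$ if and only if $C$ is coreflexive.
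\end{rmk}

The lemmas of this section are essentially known~\cite{HR,Iovanov}. We include proofs of the forms that we need.

\begin{lem}\label{l:square}
If $C$ is coreflexive and $I$ is an open ideal of $A=C^*$, then $I^2$ is open.
\end{lem}
\begin{proof}
Let $f$ be a functional on $A$ that vanishes on $I^2$. For $x\in I$, the scalar $f(axb)$ depends only on the classes of $a$ and $b$ modulo $I$. The ideal $\{x\in I: f(AxA)=0\}$ is therefore cofinite, so $f$ is evaluation at an element of $C$. If $E\subseteq C$ is the subspace annihilated by $I^2$, it follows that $I^2=E^\perp$ and that $E\to(A/I^2)^*=E^{**}$ is bijective. Hence $E$ is finite-dimensional.
\end{proof}

\subsection{Products of simple algebras}

\begin{lem}\label{l:ulam}
Suppose that $k$ is infinite and $|T|\le\beth_\omega(|k|)$. Let $\mathcal U$ be an ultrafilter on $T$ such that each function $T\to k$ takes only finitely many values on some member of $\mathcal U$. Then $\mathcal U$ is principal.
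\end{lem}
\begin{proof}
Otherwise, let $\kappa\le|T|$ be the least size of a partition of $T$ into sets not in $\mathcal U$. By hypothesis $\kappa>|k|$. The partition carries $\mathcal U$ to a non-principal $\kappa$-complete ultrafilter on $\kappa$, so $\kappa$ is measurable, and thus strongly inaccessible~\cite[Chapter~10]{Jech}. But the only strong limit cardinal $\kappa$ with $|k|<\kappa\le\beth_\omega(|k|)$ is $\beth_\omega(|k|)$, which is singular.
\end{proof}

\begin{lem}\label{l:product}
Let $A=\prod_{v\in T}A_v$ be a product of finite-dimensional simple algebras. Suppose that either
\begin{enumerate}
\item $k$ is infinite and $|T|\le\beth_\omega(|k|)$; or
\item $A_v=\Mat_{n_v}(k)$, and each integer occurs finitely often among the $n_v$.
\end{enumerate}
Then each cofinite ideal $J$ contains the characteristic function of the complement of a finite subset of $T$.
\end{lem}
\begin{proof}
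(1) We may replace $A$ by its subalgebra $k^T$. This ring is von Neumann regular, so $J$ is a finite intersection of cofinite maximal ideals. Each of these consists of the functions that vanish on a member of some ultrafilter. Every function satisfies a non-zero polynomial modulo a cofinite ideal, so the ultrafilters are principal by Lemma~\ref{l:ulam}.

(2) Let $d$ be the codimension of $J$ and $f$ the characteristic function of $\{v:n_v>d\}$. Write $f=f_0+\dots+f_d$, where the $f_i$ are orthogonal idempotents of rank at least $n_v/(2d+2)$ at each $v$ with $n_v>d$. For each $i$, the element $f$ is a sum of $2d+2$ elements of the form $af_ib$. The $f_i$ are linearly dependent modulo $J$, so one of them lies in $J$. Hence $f\in J$.
\end{proof}

\section{A Sard theorem for bilinear maps}\label{s:sard}

In this section we fix vector spaces $U$, $V$ and a subspace $W\subseteq U\otimes V$. A \emph{tuple} of length $n$ is a family $p=(x_1,\dots,x_n;y_1,\dots,y_n)$ with $x_i\in U^*$ and $y_i\in V^*$. It defines a functional and a linear map
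\[
\mu(p)=\sum_i(x_i\otimes y_i)|_W\in W^*,\qquad
\partial_p\colon W\to V^n\oplus U^n,\quad
w\mapsto\bigl((x_i\otimes1)w,\,(1\otimes y_i)w\bigr)_i .
\]
The map $\partial_p$ is linear in $p$, and its transpose is the differential of $\mu$ at $p$. We say that $p$ \emph{separates} a subspace of $W$ if $\partial_p$ is injective on it. Concatenating tuples intersects the kernels of the maps $\partial_p$, and each finite-dimensional subspace is separated by some tuple.

In characteristic zero, and for tuples of a fixed length, the next lemma is generic smoothness. The dimension count familiar from the theory of dual varieties proves it in all characteristics.

\begin{lem}\label{l:sard}
If $W$ is finite-dimensional, there is a non-zero polynomial $h$ on $W^*$, with coefficients in $k$, such that every tuple $p$ with $h(\mu(p))\neq0$ separates $W$.
\end{lem}
\begin{proof}
We may assume that $U$ and $V$ are finite-dimensional. We may also assume that $k$ is algebraically closed, since a polynomial that works over $\bar k$ can be replaced by any of its non-zero components with respect to a $k$-basis of $\bar k$.

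For $w\in W$, let $U_w$ and $V_w$ be the least subspaces with $w\in U_w\otimes V_w$, and put
\[
T_w=W\cap(U_w\otimes V+U\otimes V_w),\qquad
\Gamma=\{(w,z)\in W\times W^*: w\neq0,\ z(T_w)=0\}.
\]
The set $\Gamma$ is constructible. The tangent space at $w$ to the variety of tensors of the same rank as $w$ is $U_w\otimes V+U\otimes V_w$. Hence, if $Y$ is an irreducible component of the set of elements of $W$ of a given rank, then $\dim T_w\ge\dim Y$ for all $w\in Y$. It follows that $\dim\Gamma\le\dim W$. The fibres of $\Gamma\to W^*$ are stable under scaling $w$, so the image has dimension less than $\dim W$. Let $h\neq0$ vanish on this image.

If $\partial_p(w)=0$ and $w\ne0$, then each $x_i$ vanishes on $U_w$ and each $y_i$ on $V_w$. Thus $(w,\mu(p))\in\Gamma$ and $h(\mu(p))=0$.
\end{proof}

\begin{df}
Suppose that $k$ is infinite. A vector space is \emph{small} if its dimension is at most $|k|$, with strict inequality when $k$ is uncountable and of positive characteristic.
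\end{df}

Spaces of countable dimension are always small.

\begin{thm}\label{t:sard}
Suppose that $k$ is infinite and $W$ is small. If each functional on $W$ is of the form $\mu(p)$, for a tuple $p$ of some length, then some tuple separates $W$.
\end{thm}
\begin{proof}
There are three cases.

\emph{Case 1: $k$ is uncountable and $\dim W<|k|$.} Fix a basis of $W$, and apply Lemma~\ref{l:sard} to the span of each finite subset of it. The coefficients of the resulting polynomials generate a subfield $k_0$ with $|k_0|<|k|$. We can therefore choose $z\in W^*$ whose values on the basis are algebraically independent over $k_0$. Any $p$ with $\mu(p)=z$ separates $W$.

\emph{Case 2: $k$ is uncountable and of characteristic zero.} Call a functional $z$ on a finite-dimensional $W'\subseteq W$ \emph{regular} if each tuple $p$ over $\bar k$ with $\mu(p)|_{W'}=z$ separates $W'\otimes\bar k$. Suppose that $z$ is regular and $w\in W\setminus W'$, and choose finite-dimensional $U'$, $V'$ with $W'+kw\subseteq U'\otimes V'$. The tuples of length $n$ on $U'$, $V'$ over $\bar k$ with $\mu(p)|_{W'}=z$ form a smooth variety. By generic smoothness, the function $p\mapsto\mu(p)(w)$ on this variety has finitely many critical values, and a non-critical point separates $(W'+kw)\otimes\bar k$. Hence all but countably many extensions of $z$ to $W'+kw$ are regular.

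Now well-order a basis of $W$ in order type $\dim W$, and choose the values of $z\in W^*$ in turn, so that $z$ is regular on the span of each finite subset. This is possible because fewer than $|k|$ values are excluded at each step. Any $p$ with $\mu(p)=z$ separates $W$.

\emph{Case 3: $k$ is countable.} We may assume that $U$ and $V$ have countable bases, so that a tuple is given by countably many scalar coordinates. A \emph{condition} $\sigma$ consists of a length $n$ and an assignment of values in $k$ to finitely many of the coordinates of a tuple of that length. Let $\hat\sigma$ be the tuple, over a purely transcendental extension $F$ of $k$, that has these values and has independent indeterminates as its other coordinates. The \emph{defect} of $\sigma$ on a subspace $K\subseteq W$ is the dimension of the kernel of $\partial_{\hat\sigma}$ on $K\otimes F$. It is the supremum of the defects on the finite-dimensional subspaces of $K$. If a tuple $p$ extends $\sigma$, then $\dim(K\cap\ker\partial_p)$ is at least the defect, since specialisation cannot increase rank.

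Enumerate the conditions that have infinite defect on $W$. We define a functional $z$ on an increasing chain of finite-dimensional subspaces. Suppose that $z$ is defined on $W'$ and that $\sigma$ is next in the list. Choose a finite-dimensional $W'\oplus W''$ on which the defect of $\sigma$ exceeds $\dim W'$. No tuple extending $\sigma$ separates $W''$, so by Lemma~\ref{l:sard} we can define $z$ on $W''$ in such a way that it differs there from $\mu(p)$ for every $p$ extending $\sigma$. At the end, extend $z$ to $W$ and write $z=\mu(p)$, with $p$ of length $n$. Every condition that $p$ extends has finite defect on $W$. Put $K=\ker\partial_p$.

We claim that \emph{every} condition $\tau$ of length $n$ has finite defect on $K$. Let $\sigma$ and $o$ be the conditions that assign to the same coordinates as $\tau$ the values of $p$ and the value zero, respectively. On $K\otimes F$ we have $\partial_{\hat\sigma}=\partial_{\hat\sigma-p}$, and $\hat\sigma-p$ is $\hat o$ up to a translation of the indeterminates. Thus $o$ has finite defect on $K$. On a finite-dimensional subspace, each $r\times r$ minor of $\partial_{\hat o}$ is the homogeneous part of degree $r$ of the corresponding minor of $\partial_{\hat\tau}$. The defect of $\tau$ is therefore at most that of $o$, which proves the claim.

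In particular, for the empty condition of length $n$, the kernel on $K\otimes F$ lies in $K'\otimes F$ for some finite-dimensional $K'\subseteq K$. Choose a tuple $p'$ that separates $K'$, and put $K_1=K\cap\ker\partial_{p'}$. The empty condition has defect zero on $K_1$.

Call a pair $(\sigma,\tau)$ of conditions of length $n$ \emph{good} if the concatenation of $\hat\sigma$ and $\hat\tau$, formed with disjoint sets of indeterminates, separates $K_1\otimes F$. The pair of empty conditions is good. If $(\sigma,\tau)$ is good, the kernel of $\partial_{\hat\sigma}$ on $K_1\otimes F$ has a finite basis, by the claim, defined over the field generated by the indeterminates of $\hat\sigma$. The injectivity of $\partial_{\hat\tau}$ on this kernel is witnessed by one non-zero minor, a polynomial over that field in the indeterminates of $\hat\tau$. Since $k$ is infinite, any one of these indeterminates can be given a value in $k$ for which the pair stays good. The same holds with $\sigma$ and $\tau$ interchanged.

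Assigning values to all the coordinates in turn, we obtain tuples $q$ and $q'$ over $k$. Their concatenation separates $K_1$, because $\partial_q(w)$ and $\partial_{q'}(w)$ involve only finitely many coordinates for each $w$. The concatenation of $p$, $p'$, $q$ and $q'$ separates $W$.
\end{proof}

\section{Coreflexivity and finite generation}\label{s:char}

\begin{df}
An ideal $I$ of an algebra $A$ is \emph{bifinite} if it has the form~\eqref{e:bifinite}. A coalgebra $C$ is \emph{bifinite} if each open ideal of $C^*$ is so.
\end{df}

An ideal that contains a bifinite ideal with finite codimension is bifinite. The next proposition adapts the classical arguments for finitely generated ideals~\cite{Radford,HR}, and holds over any field.

\begin{prop}\label{p:bifinite}
Let $C$ be a bifinite coalgebra with coreflexive coradical. Then $C$ is coreflexive, and so is $C\otimes D$ for every coreflexive coalgebra $D$.
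\end{prop}
\begin{proof}
Put $A=C^*$. If an open ideal $I$ is written as in~\eqref{e:bifinite}, then $\sum_i(x_iI+Iy_i)$ is cofinite. It is also closed, being the image of a transposed map, and it is contained in $I^2$. Thus the square of an open ideal is open. Given a cofinite ideal $J$, let $I$ be the preimage of the radical of $A/J$. It contains the Jacobson radical $C_0^\perp$, so it is open by the coreflexivity of $C_0$. As $J$ contains a power of $I$, it is open too.

Now let $J$ be a cofinite ideal of $\mathcal A=(C\otimes D)^*=\Hom(D,A)$. Its preimages in $A$ and $D^*$ are open ideals $I=C'^\perp$ and $D'^\perp$. Write $I$ as in~\eqref{e:bifinite}. Each linear map $D\to I$ lifts along the resulting surjection $A^{\oplus 2n}\to I$, so
\[
(C'\otimes D)^\perp=\Hom(D,I)=\sum_i\bigl((x_i\otimes1)\mathcal A+\mathcal A(y_i\otimes1)\bigr)\subseteq J .
\]
The quotient of $\mathcal A$ by this ideal is $C'^*\otimes D^*$, and the image of $J$ in it contains $C'^*\otimes D'^\perp$. Hence $J$ contains the open ideal $(C'\otimes D')^\perp$.
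\end{proof}

\begin{thm}\label{t:char}
The following are equivalent for a small coalgebra $C$ over an infinite field.
\begin{enumerate}
\item $C$ is coreflexive.
\item $C$ is bifinite.
\item $C\otimes D$ is coreflexive for every coreflexive coalgebra $D$.
\end{enumerate}
\end{thm}
\begin{proof}
The coradical of $C$ is coreflexive by Lemma~\ref{l:product}, so (2) implies (3) by Proposition~\ref{p:bifinite}. Taking $D=k$ shows that (3) implies (1).

Assume (1), and let $I=C'^\perp$ be an open ideal. Put $U=V=C/C'$, so that $I=U^*$. Let $W$ and $E$ be the image and the kernel of the map $C\to U\otimes V$ induced by the comultiplication. Then $W$ is small, and $E$ is the subspace annihilated by $I^2$. By Lemma~\ref{l:square}, $E$ is finite-dimensional and $I^2=E^\perp=W^*$. Under this identification $\mu(p)=\sum x_iy_i$, so each functional on $W$ is of the form $\mu(p)$. Theorem~\ref{t:sard} gives a tuple $p$ for which $\partial_p$ is injective. The transpose of $\partial_p$ is then surjective, which says that
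\[
I^2=\sum_i(x_iI+Iy_i).
\]
Adding to the $x_i$ a basis of a complement of $I^2$ in $I$, we obtain~\eqref{e:bifinite}.
\end{proof}

\begin{cor}
A small coreflexive coalgebra over an infinite field remains coreflexive after any extension $K/k$ of the base field.
\end{cor}
\begin{proof}
For $I=C'^\perp$, equation~\eqref{e:bifinite} says that $C'$ is the common kernel of the maps $(x_i\otimes1)\Delta$ and $(1\otimes y_i)\Delta$. This is preserved by extension of scalars, and each open ideal of the dual of $K\otimes C$ contains one of the form $(K\otimes C')^\perp$. So $K\otimes C$ is bifinite. Now apply Lemma~\ref{l:product} and Proposition~\ref{p:bifinite}.
\end{proof}

\begin{ex}
Let $A$ and $B$ be complex algebras of countable dimension. The $P(A,B)$-comodule structures on $\mathbb C^n$ correspond to algebra morphisms $A\to\Mat_n(B)$, by~\cite[\S 6]{HLV}, and there are at most continuum many of these. A coalgebra is spanned by the coefficients of its finite-dimensional comodules, so $P(A,B)$ is small. Theorem~\ref{t:char} thus applies to all these measuring coalgebras, and in particular to $A^\circ$.
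\end{ex}

\begin{ex}
Both sides are needed in~\eqref{e:bifinite}. Let $k$ be infinite, and let $C$ be the path coalgebra of the quiver with vertices $a,c,b_1,b_2,\dots$, one arrow $a\to b_n$ and $n$ arrows $b_n\to c$. In $A=C^*$, let $I_m$ be the ideal of functionals supported on the paths that meet some $b_n$ with $n>m$. Then $I_m=fA+xA$, where $f$ and $x$ are the characteristic functions of these vertices and of the arrows into them. Each open ideal contains some $I_m$, so $C$ is coreflexive. On the other hand, for $y\in I_0$ the restrictions of the elements of $Ay$ to the arrows $b_n\to c$ are all proportional, so $I_0$ is not a finitely generated left ideal. The dual of the coreflexive coalgebra $C\oplus C^{\cop}$ therefore has an open ideal that is finitely generated on neither side.
\end{ex}

\section{A Ramsey construction}\label{s:ramsey}

From now on $k$ is arbitrary. We call a set, or its cardinality, \emph{moderate} if it is finite, when $k$ is finite, and if it has size less than $\beth_\omega(|k|)$, when $k$ is infinite. The set $k$ is moderate, and moderate sets are closed under subsets, finite unions, finite products and the formation of sets of functions. We fix an integer $N\ge1$ and put
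\[
s=N3^N+N .
\]

\subsection{Boxes}

A \emph{box} in a product $M=M_1\times\dots\times M_N$ of totally ordered sets is a subset $B=\prod_i\{m_i,m_i'\}$ with $m_i<m_i'$. Its \emph{box vector} is
\[
[B]=(m_1-m_1')\otimes\dots\otimes(m_N-m_N')\in k^{(M)} .
\]
Functions from $M$ to a vector space will be extended linearly to $k^{(M)}$. A function that is independent of one of the coordinates vanishes on all box vectors. The next lemma refines the usual pigeonhole proof that large products contain monochromatic boxes.

\begin{lem}\label{l:box}
For each moderate cardinal $\kappa\geq 1$ there are a moderate $M=M_1\times\dots\times M_N$ and families $\mathcal D_1,\dots,\mathcal D_N$ of subsets of $M$, each having $M$ as a member, such that the following hold for every function $z$ from $M$ to a set of size at most $\kappa$.
\begin{enumerate}
\item For each $i$ there is $D\in\mathcal D_i$ on which $z$ agrees with a function on $M$ that is independent of the $i$th coordinate.
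\item If $D_i\in\mathcal D_i$ for all $i$, then $D_1\cap\dots\cap D_N$ contains a box on which $z$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $M_N,\dots,M_1$ in this order, so that
\[
|M_i|>\beta_i\,\kappa^{|T_i|},\qquad\text{where}\quad T_i=M_{i+1}\times\dots\times M_N,\quad \beta_i=\kappa|T_i|^2 .
\]
Here $T_N$ is a point, which we regard as a box in itself. Let $\mathcal D_i$ consist of the sets $D$ such that, for each $(m_1,\dots,m_{i-1})$, there are more than $\beta_i$ elements $m_i$ with $\{(m_1,\dots,m_i)\}\times T_i\subseteq D$.

For each $(m_1,\dots,m_{i-1})$, more than $\beta_i$ of the functions $z(m_1,\dots,m_i,-)$ on $T_i$ coincide. This gives (1).

For (2), we show by descending induction on $i$ that for each $(m_1,\dots,m_i)$ there is a box $B\subseteq T_i$ such that $\{(m_1,\dots,m_i)\}\times B$ lies in $D_{i+1}\cap\dots\cap D_N$ and $z$ is constant on it. This is trivial for $i=N$. Assume it for $i$, and fix $(m_1,\dots,m_{i-1})$. Each of the more than $\beta_i$ elements $m_i$ provided by $D_i$ determines a box in $T_i$ and a value of $z$. Two of them determine the same box and the same value, and so give the required box in $T_{i-1}$.
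\end{proof}

\subsection{Common zeros}

We shall need an algebraic relative of the finite-codimensional Gleason--Kahane--\.Zelazko theorem of~\cite{Jarosz}.

\begin{lem}\label{l:zeros}
Let $X$ be a moderate set and $\mathcal K\subseteq k^X$ a subset. Suppose that for all $f_0,\dots,f_N\in k^X$ there are scalars $c_i$, not all zero, with $\sum c_if_i\in\mathcal K$. Then there are at most $N3^N$ members of $\mathcal K$ that have at most $N$ common zeros.
\end{lem}
\begin{proof}
Call $T\subseteq X$ \emph{$t$-null} if there are at most $t$ members of $\mathcal K$ with no common zero in $T$. Let $\nu(t)$ be the greatest number of pairwise disjoint subsets of $X$ that are not $t$-null. The hypothesis, applied to characteristic functions, gives $\nu(1)\le N$. As $\nu$ is non-increasing, there is $t\in\{1,3,\dots,3^N\}$ with $\nu(t)=\nu(3t)$. If this number is zero, then $X$ is $t$-null and we are done.

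Otherwise, partition $X$ into $\nu(t)$ sets $X_i$ that are not $3t$-null. Whenever $X_i$ is cut in two, one of the parts is $t$-null, by the definition of $\nu(t)$. On the other hand, no three $t$-null sets cover $X_i$. Hence the union of two $t$-null subsets of $X_i$ is $t$-null, and the complements of these subsets form an ultrafilter on $X_i$.

This ultrafilter is principal. If $k$ is finite, this is because $X$ is. If $k$ is infinite and $f\in k^X$, then a non-trivial combination of $1,f,\dots,f^N$ lies in $\mathcal K$. So $f$ takes finitely many values outside a $1$-null set, and Lemma~\ref{l:ulam} applies. Thus each $X_i$ becomes $t$-null after removing one point, and the result follows.
\end{proof}

\subsection{The recursion}

Part (1) of the next proposition says that a certain system of equations can always be solved with the help of one functional. Part (2) says that any $N$ functionals nevertheless degenerate together somewhere. The colourings $\theta$ are an extra piece of data needed in Section~\ref{s:example}. For $g$ in a set $G$, we write $[g,B]=g\otimes[B]\in k^{(G\times M)}$.

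\begin{prop}\label{p:ramsey}
Let $\Theta$ be a non-empty moderate set and $\Sigma$ a vector space of moderate cardinality. There exist
\begin{itemize}
\item moderate sets $\Lambda$, $G$ and $M=M_1\times\dots\times M_N$;
\item for each $g\in G$, a function $\theta_g\colon\Lambda\to\Theta$;
\item for each $e\in G\times M$, vectors $u_{e,0},\dots,u_{e,s}\in k^{(\Lambda)}$, each with support of size at most $N+1$, and with $u_{e,0}\neq0$;
\end{itemize}
that have the following properties.
\begin{enumerate}
\item For each $z\colon G\times M\to\Sigma$ there are a functional $S$ on $k^{(\Lambda)}$ and a function $z'\colon G\times M\to\Sigma$ such that $z'$ agrees with $z$ on all the vectors $[g,B]$, and $z'(e)=0$ whenever $S(u_{e,t})=0$ for all $t$.
\item For each linear map $x\colon k^{(\Lambda)}\to k^N$ and each $\theta\colon\Lambda\to\Theta$ there are $g\in G$ and a box $B$ such that, for all $e\in\{g\}\times B$ and all $t$, we have $x(u_{e,t})=0$ and $\theta_g=\theta$ on the support of $u_{e,t}$.
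\end{enumerate}
\end{prop}
\begin{proof}
Take $M$ and $\mathcal D_i$ from Lemma~\ref{l:box}, for a moderate $\kappa$ at least as large as both $|k^N\times\Theta|$ and $|\Sigma|^{|k^N\times\Theta|}$. Put $q=N(N+1)+1$. We construct moderate sets $\Lambda_0\subseteq\dots\subseteq\Lambda_q$ and, writing $U_j=k^{(\Lambda_j)}$, sets of functionals $X_j\subseteq U_j^*$, such that restriction maps $X_{j+1}$ into $X_j$ and
\begin{equation}\label{e:names}
\text{each function }X_j\to k\text{ is evaluation at some element of }\Lambda_j .
\end{equation}
In particular $X_j$ is linearly independent. We start with $\Lambda_0=k$, and let $X_0$ consist of the linear extension of the identity function $\Lambda_0\to k$.

Suppose that $\Lambda_j$ and $X_j$ are given. For a linear map $x\colon U_j\to k^N$ put
\[
F(x)=\{S\in X_j:S(\ker x)=0\},\qquad O(x)=\bigcap_{S\in F(x)}\ker S,\qquad H(x)=x(O(x)),
\]
where $O(x)=U_j$ if $F(x)$ is empty. Then $\ker x\subseteq O(x)$, and linear independence gives
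\begin{equation}\label{e:dimH}
\dim H(x)=\rk x-|F(x)| .
\end{equation}
For each $x$ we make three choices.
\begin{itemize}
\item We number the elements of $F(x)$ as $S_1,\dots,S_r$. Here $r\le N$.
\item For $h\in H(x)$ we choose $u_h\in U_j$ with $x(u_h)=h$ and support of size at most $N$. It lies in $O(x)$, because $\ker x\subseteq O(x)$.
\item We choose $v_1,\dots,v_s\in\ker x$, with supports of size at most $N+1$, such that
\begin{equation}\label{e:escape}
F(x)=\{S\in X_j: S(v_1)=\dots=S(v_s)=0\}.
\end{equation}
\end{itemize}
To see that the last choice is possible, consider the elements of $\ker x$ with support of size at most $N+1$. By~\eqref{e:names}, the functions that they define on $X_j$ satisfy the hypothesis of Lemma~\ref{l:zeros}, so $N3^N$ of them have at most $N$ common zeros. These elements also span $\ker x$, so each common zero outside $F(x)$ can be removed by adding one more. We complete the list with zeros.

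Let $\Gamma_j$ be the set of pairs $\gamma=(x,\theta)$ consisting of a linear map $x\colon U_j\to k^N$ and a function $\theta\colon\Lambda_j\to\Theta$. Adjoin to $\Lambda_j$ a new element $\lambda_{\gamma,m}$ for each $\gamma\in\Gamma_j$ and $m\in M$. Let $X_{j+1}$ consist of all the extensions $\tilde S$ of elements $S\in X_j$ such that, for each $\gamma=(x,\theta)$, the function $m\mapsto\tilde S(\lambda_{\gamma,m})$ is
\begin{itemize}
\item the characteristic function of $M\setminus D$ for some $D\in\mathcal D_i$, if $S=S_i\in F(x)$;
\item identically $1$, if $S\notin F(x)$.
\end{itemize}
To obtain $\Lambda_{j+1}$, adjoin one further element for each function $X_{j+1}\to k$, and extend the members of $X_{j+1}$ by evaluation, so that~\eqref{e:names} holds.

Finally, put $\Lambda=\Lambda_q$. Let $G$ be the set of triples $g=(\gamma,h,\vartheta)$, where $\gamma=(x,\theta)\in\Gamma_j$ for some $j<q$, $h\in H(x)$ and $\vartheta\in\Theta$. Let $\theta_g$ be equal to $\theta$ on $\Lambda_j$ and to the constant $\vartheta$ elsewhere. For $e=(g,m)$ put
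\[
u_{e,0}=\lambda_{\gamma,m}-u_h,\qquad u_{e,t}=v_t\quad(1\le t\le s),
\]
using the choices made for $x$.

\emph{Proof of (1).} We construct $S\in X_q$ by successive extension. Suppose that $S\in X_j$ has been chosen, and let $\gamma=(x,\theta)\in\Gamma_j$. We define $S$ on the $\lambda_{\gamma,m}$, and $z'$ on the elements $e=((\gamma,h,\vartheta),m)$.

If $S\notin F(x)$, put $S(\lambda_{\gamma,m})=1$ and $z'(e)=z(e)$. By~\eqref{e:escape}, $S(u_{e,t})\ne0$ for some $t\ge1$, so there is nothing to check.

If $S=S_i\in F(x)$, apply Lemma~\ref{l:box}(1) to the function
\[
M\to\Sigma^{H(x)\times\Theta},\qquad m\mapsto\bigl(z((\gamma,h,\vartheta),m)\bigr)_{h,\vartheta}.
\]
We obtain $D\in\mathcal D_i$ and values $z''(e)$, independent of the $i$th coordinate of $m$, that agree with $z(e)$ when $m\in D$. Put $z'(e)=z(e)-z''(e)$; this does not change the values on box vectors. Let $S(\lambda_{\gamma,m})$ be $0$ for $m\in D$ and $1$ otherwise. As $S(u_h)=0$, the equation $S(u_{e,0})=0$ forces $m\in D$, and then $z'(e)=0$.

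\emph{Proof of (2).} Let $x_j$ be the restriction of $x$ to $U_j$, and put $\rho_j=\rk x_j$ and $r_j=|F(x_j)|$. Restriction maps $F(x_{j+1})$ into $F(x_j)$. If $\rho_{j+1}=\rho_j$, this map is injective, because $U_{j+1}=U_j+\ker x_{j+1}$. It follows that the integers $(N+1)\rho_j-r_j$ are non-decreasing, and increase strictly whenever $\rho_j$ does. They lie between $0$ and $N(N+1)$. Hence there is $j<q$ with
\[
\rho_{j+1}=\rho_j\qquad\text{and}\qquad r_{j+1}=r_j .
\]
The elements $S_1,\dots,S_r$ of $F(x_j)$ are then the restrictions of the elements $\tilde S_1,\dots,\tilde S_r$ of $F(x_{j+1})$. We have $H(x_j)\subseteq H(x_{j+1})$, and equality holds by~\eqref{e:dimH}.

Let $\gamma=(x_j,\theta|_{\Lambda_j})$. For $i\le r$, the set $D_i=\{m:\tilde S_i(\lambda_{\gamma,m})=0\}$ belongs to $\mathcal D_i$. For $i>r$, put $D_i=M$. By Lemma~\ref{l:box}(2) there is a box $B\subseteq\bigcap_iD_i$ on which the function
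\[
m\mapsto\bigl(x(\lambda_{\gamma,m}),\theta(\lambda_{\gamma,m})\bigr)
\]
takes a constant value $(h,\vartheta)$. For $m\in B$ we have $\lambda_{\gamma,m}\in O(x_{j+1})$, so $h\in H(x_{j+1})=H(x_j)$. Thus $g=(\gamma,h,\vartheta)$ is an element of $G$. For $e\in\{g\}\times B$ we have $x(u_{e,0})=h-h=0$, and $x(u_{e,t})=x(v_t)=0$ for $t\ge1$. The supports of these vectors lie in $\Lambda_j\cup\{\lambda_{\gamma,m}:m\in B\}$, where $\theta_g$ and $\theta$ agree.
\end{proof}

\section{Example: a tensor product that is not coreflexive}\label{s:example}

We describe a quiver by giving, for each pair of vertices, a finite-dimensional vector space, a basis of which is the set of arrows between them. Paths are written from left to right, and concatenation is extended multilinearly. The comultiplication of the path coalgebra $kQ$ cuts a path at each of its vertices.

\subsection{The pieces}

Fix $n\ge1$, put $N=2n$, let $s$ be as in Section~\ref{s:ramsey}, and put
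\[
L=1+2^N(s+1)(N+2).
\]
Let $R$ be a vector space of finite dimension greater than $2NL^2$, with a non-degenerate bilinear form $\langle-,-\rangle$. Apply Proposition~\ref{p:ramsey} to $\Theta=R\setminus\{0\}$ and $\Sigma=(R\otimes R)^*$, and write $E=G\times M$. Let $Q_n$ be the quiver with vertex set $\{a,b,c\}\sqcup\Lambda\sqcup E$ and spaces of arrows
\[
a\xrightarrow{\ R\ }\lambda\xrightarrow{\ R^*\ }b\xrightarrow{\ R^{\oplus(s+1)}\ }e\xrightarrow{\ R\ }c
\qquad(\lambda\in\Lambda,\ e\in E).
\]
For $\pi,\rho\in R$, $\varphi\in R^*$ and $0\le t\le s$, we denote the corresponding elements of these four spaces by $\pi_\lambda$, $\varphi_\lambda$, $\rho_{e,t}$ and $\pi_e$. Let $U$ and $V$ be the spans of the paths from $a$ to $b$ and from $b$ to $c$. The paths from $a$ to $c$ then span $U\otimes V$.

For each $\vartheta\in\Theta$ choose $\vartheta^\vee\in R^*$ with $\vartheta^\vee(\vartheta)=1$. Each function $\theta\colon\Lambda\to\Theta$ defines an injective linear map
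\[
\iota_\theta\colon k^{(\Lambda)}\to U,\qquad \lambda\mapsto\theta(\lambda)_\lambda\,\theta(\lambda)^\vee_\lambda .
\]
For $e=(g,m)$ put $\tilde u_{e,t}=\iota_{\theta_g}(u_{e,t})$, and define
\[
\omega\colon k^{(E)}\otimes R\otimes R\to U\otimes V,\qquad
e\otimes\rho\otimes\pi\mapsto\sum_{t=0}^s\tilde u_{e,t}\,\rho_{e,t}\,\pi_e .
\]
This map is injective, because $\tilde u_{e,0}\neq0$. Let $W_n$ be the span of the elements $\omega([g,B]\otimes\rho\otimes\pi)$. Let $C_n\subseteq kQ_n$ be the span of $W_n$ and of all the paths that do not go from $a$ to $c$. It is a subcoalgebra.

\begin{lem}\label{l:one}
Each functional on $W_n$ is the restriction of $x\otimes y$, for some $x\in U^*$ and $y\in V^*$.
\end{lem}
\begin{proof}
Transport the functional along $\omega$ and extend it to $k^{(E)}\otimes R\otimes R$. This gives a function $z\colon E\to\Sigma$, to which we apply Proposition~\ref{p:ramsey}(1). Define $x(\pi_\lambda\varphi_\lambda)=S(\lambda)\varphi(\pi)$, so that $x\iota_\theta=S$ for every $\theta$. For each $e$ with $z'(e)\neq0$, choose one $t$ with $S(u_{e,t})\ne0$ and put
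\[
y(\rho_{e,t}\pi_e)=z'(e)(\rho\otimes\pi)/S(u_{e,t}).
\]
Let $y$ vanish for all the other pairs $(e,t)$. Then $(x\otimes y)\omega$ corresponds to $z'$, which agrees with $z$ on the vectors $[g,B]$.
\end{proof}

We regard $(C_n\otimes C_n^{\cop})^*$ as the algebra of bilinear forms on $C_n$, with the product
\begin{equation}\label{e:conv}
(\xi\eta)(w,w')=\sum\xi(w_{(1)},w'_{(2)})\,\eta(w_{(2)},w'_{(1)}).
\end{equation}

\begin{lem}\label{l:many}
There is a bilinear form $\zeta_n$ on $W_n$ that is not the restriction of any sum $\xi_1\eta_1+\dots+\xi_n\eta_n$ in which $\xi_i(a,c)=\eta_i(c,a)=0$ for all $i$.
\end{lem}
\begin{proof}
Let $\zeta_0$ be the bilinear form on $k^{(E)}$ whose value on $((g,m),(g',m'))$ is $1$ if $g=g'$ and $m_i<m_i'$ for all $i$, and is $0$ otherwise. Then $\zeta_0([g,B],[g,B])=(-1)^N$ for every box. Let $\zeta_n$ correspond under $\omega$ to the restriction of $\zeta_0\otimes\langle-,-\rangle\otimes\langle-,-\rangle$.

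Suppose that $\zeta_n$ is the restriction of a sum as in the statement. Let $\phi_1,\dots,\phi_N$ be the forms $\xi_i$ together with the transposes of the forms $\eta_i$. As $\dim R>N$, for each $\lambda$ we can choose $\theta(\lambda)\in\Theta$ with $\phi_j(\theta(\lambda)_\lambda,c)=0$ for all $j$. Apply Proposition~\ref{p:ramsey}(2) to $\theta$ and to the linear map
\[
x\colon k^{(\Lambda)}\to k^N,\qquad u\mapsto\bigl(\phi_j(\iota_\theta(u),c)\bigr)_j .
\]
We obtain $g$ and $B$ such that $\tilde u_{e,t}=\iota_\theta(u_{e,t})$ and $\phi_j(\tilde u_{e,t},c)=0$, for all $e\in\{g\}\times B$ and all $t$, $j$.

Put $w(\rho,\pi)=\omega([g,B]\otimes\rho\otimes\pi)$. Separating the cuts that come before the arrow carrying $\rho$ from those that come after it, we can write
\begin{equation}\label{e:cuts}
\Delta w(\rho,\pi)=\sum_\alpha\alpha\otimes\alpha^+(\rho,\pi)+\sum_\beta\beta^-(\rho,\pi)\otimes\beta(\pi),
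\end{equation}
with $\alpha^+$ and $\beta^-$ linear in $\rho$. Here $\alpha$ runs over $a$, the $\tilde u_{e,t}$, and the $\theta(\lambda)_\lambda$ with $\lambda$ in the support of some $u_{e,t}$, while $\beta(\pi)$ runs over $c$ and the $\pi_e$; in both lists $e\in\{g\}\times B$. Each sum has at most $L$ terms.

By hypothesis and by our choices, $\phi_j(\alpha,c)=0$ for all $j$ and $\alpha$. The equations $\phi_j(\alpha,\pi_e)=0$ define a subspace $R_0\subseteq R$ of codimension at most $NL^2$, and
\begin{equation}\label{e:mixed}
\phi_j(\alpha,\beta(\pi))=0\qquad\text{for all }j,\alpha,\beta\text{ and all }\pi\in R_0 .
\end{equation}
Since $\dim R_0>\frac12\dim R$, there are $\pi,\pi'\in R_0$ with $\langle\pi,\pi'\rangle\neq0$. The bilinear form
\[
(\rho,\rho')\mapsto\zeta_n\bigl(w(\rho,\pi),w(\rho',\pi')\bigr)=(-1)^N\langle\pi,\pi'\rangle\langle\rho,\rho'\rangle
\]
on $R$ then has rank $\dim R$.

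Now compute the same form from~\eqref{e:conv} and~\eqref{e:cuts}. A term that uses the first sum in~\eqref{e:cuts} for one argument and the second sum for the other has a factor $\xi_i(\alpha,\beta(\pi'))$ or $\eta_i(\beta(\pi),\alpha)$, and vanishes by~\eqref{e:mixed}. The remaining terms are
\[
\xi_i\bigl(\alpha,\alpha'^+(\rho',\pi')\bigr)\,\eta_i\bigl(\alpha^+(\rho,\pi),\alpha'\bigr)
\quad\text{and}\quad
\xi_i\bigl(\beta^-(\rho,\pi),\beta'(\pi')\bigr)\,\eta_i\bigl(\beta(\pi),\beta'^-(\rho',\pi')\bigr).
\]
Each is the product of a linear function of $\rho$ and a linear function of $\rho'$. The rank is therefore at most $2nL^2<\dim R$, a contradiction.
\end{proof}

\subsection{Gluing the pieces}

Let $Q$ be the union of the quivers $Q_{\ell^3}$, for $\ell\ge1$, with all the vertices $a$ identified and all the vertices $c$ identified. We call $Q_{\ell^3}$ the $\ell$th piece. Put $\bar C=\sum_\ell C_{\ell^3}\subseteq kQ$. It is the direct sum of its subspaces $\bar C_{uv}$ of combinations of paths from $u$ to $v$, and
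\[
\bar C_{ac}=W:=\bigoplus_\ell W_{\ell^3}.
\]

Over a finite field the coradical of $\bar C$ is not coreflexive, so we replace the vertices by matrix coalgebras of growing size. Put $d(a)=d(c)=1$. For any other vertex $v$ of the $\ell$th piece, put $d(v)=\ell$ if $k$ is finite and $d(v)=1$ if $k$ is infinite. Let $C$ be the direct sum of copies $\{f^{ij}:f\in\bar C_{uv}\}$ of the spaces $\bar C_{uv}$, for $1\le i\le d(u)$ and $1\le j\le d(v)$. Its counit is $\varepsilon(f^{ij})=\delta_{ij}\varepsilon(f)$, and its comultiplication is
\[
\Delta(f^{ij})=\sum\sum_{l}f_{(1)}^{il}\otimes f_{(2)}^{lj},
\]
where $l$ runs from $1$ to the value of $d$ at the vertex of the cut. Thus $C^*$ is an algebra of block matrices, whose $(u,v)$ block is a $d(u)\times d(v)$ matrix with entries in $\bar C_{uv}^*$. The top left entries of the blocks form a corner of $C^*$ isomorphic to $\bar C^*$. When $k$ is infinite, $C=\bar C$.

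\begin{thm}\label{t:counter}
Over any field $k$, the coalgebra $C$ is coreflexive and $C\otimes C^{\cop}$ is not. If $k$ is finite, $C$ has countable dimension. If $k$ is infinite, $C$ is pointed and has dimension at most $\beth_\omega(|k|)$.
\end{thm}
\begin{proof}
The last two assertions hold by construction, as each piece is moderate.

\emph{The coalgebra $C$ is coreflexive.} Let $J$ be a cofinite ideal of $C^*$. Lemma~\ref{l:product} applies to the subalgebra $\prod_v\Mat_{d(v)}(k)$ of functionals supported on paths of length zero. So $J$ contains the idempotent $f$ given by the identity matrices at the vertices outside a finite set $T$. Enlarging $T$, we may assume that it lies in the union $Q'$ of the first $\ell_0$ pieces, and contains $a$, $c$ and the vertex $b$ of each of these pieces. Let $Q_T$ be the full subquiver on $T$; its path coalgebra is finite-dimensional.

Let $\bar f\in\bar C^*$ be the characteristic function of the vertices outside $T$. We claim that each $z\in\bar C^*$ that vanishes on $\bar C\cap kQ_T$ lies in the ideal generated by $\bar f$. Replacing $z$ by $(1-\bar f)z(1-\bar f)$, we may assume that it is supported on the $\bar C_{uv}$ with $u,v\in T$.

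The part of $z$ supported on $\bigoplus_{\ell>\ell_0}W_{\ell^3}$ is a single product $x\bar fy$. Indeed, we can apply Lemma~\ref{l:one} in all these pieces at once, and their vertices $b$ lie outside $T$.

The rest of $z$ extends to a functional on $kQ$ supported on the paths of $Q'$ that have both ends in $T$ but do not lie in $Q_T$. Such a path either begins with an arrow $a\to\lambda$ with $\lambda\notin T$, or ends with an arrow $e\to c$ with $e\notin T$. Write the functional as $z_1+z_2$, supported on paths of the first and second kind. Number the arrows from $a$ to each $\lambda$ in $Q'$; there are at most $p$ of them, for some $p$ independent of $\lambda$. Let $x_i$ be the characteristic function of the set of $i$th arrows. For a path $\gamma$ starting at $\lambda$, let $y_i(\gamma)$ be the value of $z_1$ on the $i$th arrow into $\lambda$ followed by $\gamma$, and let $y_i$ vanish wherever this is undefined. Then $z_1=\sum_{i\le p}x_i\bar fy_i$. The functional $z_2$ is treated symmetrically. Restricting to $\bar C$ proves the claim.

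Now take an element of $C^*$ all of whose entries vanish on $\bar C\cap kQ_T$. Modulo the ideal generated by $f$, it is a finite sum of elements with a single non-zero entry. Each of these is obtained from a functional as in the claim, lying in the corner $\bar C^*$, by multiplying by matrix units on both sides. As $\bar f\in J$, they all lie in $J$. Thus $J$ contains an open subspace, and is open.

\emph{The coalgebra $C\otimes C^{\cop}$ is not coreflexive.} Suppose that it is. Let $I$ be the open ideal of its dual that consists of the functionals vanishing on the group-like elements $a\otimes c$ and $c\otimes a$. By Lemma~\ref{l:square}, $I^2$ is closed.

Identify $W^*$ with the functionals on $C$ supported on $W$, and similarly for $(W\otimes W)^*$. By Lemma~\ref{l:one}, any $z,z'\in W^*$ can be written as $z=xy$ and $z'=x'y'$, where all four factors vanish on $a$ and $c$. Then
\[
z\otimes z'=(x\otimes y')(y\otimes x')\in I^2 .
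\]
Hence each element annihilated by $I^2$ has zero component in $W\otimes W$. As $I^2$ is closed, it contains $(W\otimes W)^*$. In particular, the orthogonal sum $\zeta$ of the forms $\zeta_{\ell^3}$ can be written as $\sum_{i=1}^m\xi_i\eta_i$, with $\xi_i,\eta_i\in I$.

Fix $\ell\ge m$, and let $d\le\ell$ be the common value of $d(v)$ on the vertices of the $\ell$th piece other than $a$ and $c$. For $1\le l\le d$, define a linear map $j_l\colon C_{\ell^3}\to C$ by $j_l(a)=\delta_{l1}a$ and $j_l(c)=\delta_{l1}c$, and on the other components by attaching the index $1$ at the ends $a$ and $c$ and the index $l$ at any other end. For $w\in W_{\ell^3}$, the comultiplications of $C$ and $C_{\ell^3}$ are related by
\[
\Delta_C(w)=\sum_l(j_l\otimes j_l)\Delta(w).
\]
Therefore $\zeta_{\ell^3}$ is the restriction of
\[
\sum_{i,l,l'}\bigl(\xi_i\circ(j_l\otimes j_{l'})\bigr)\bigl(\eta_i\circ(j_l\otimes j_{l'})\bigr)\in(C_{\ell^3}\otimes C_{\ell^3}^{\cop})^* .
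\]
This is a sum of $md^2\le\ell^3$ products of forms that vanish on $(a,c)$ and $(c,a)$, which contradicts Lemma~\ref{l:many}.
\end{proof}

The coalgebra $C\oplus C^{\cop}$ is therefore a coreflexive coalgebra whose tensor square is not coreflexive. By Proposition~\ref{p:bifinite}, $C$ is not bifinite, so neither hypothesis of Theorem~\ref{t:char} can be dropped. Combining the two theorems, we obtain:

\begin{cor}
The coreflexive coalgebras over a field are never closed under tensor products. Those of countable dimension are closed under tensor products if and only if the field is infinite.
\end{cor}

\begin{ex}
For $k=\mathbb F_p$, the algebra $A=C^*$ is a countably based profinite ring in which every ideal of finite index is open. Its completed enveloping algebra $A\mathbin{\widehat\otimes}A^{\op}$ has an ideal of finite index that is not open.
\end{ex}

\begin{rmk}
Over an infinite field, neither factor of a counterexample can be small, while dimension $\beth_\omega(|k|)$ suffices. We do not determine the least dimension at which counterexamples occur.
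\end{rmk}

\end{document}
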